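\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\gm}{\gamma}
\newcommand{\dl}{\delta}
\newcommand{\Dl}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\Lm}{\Lambda}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{A Lagrangian multiform equivalent to the lattice Gel'fand-Dikii hierarchy, and its quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Lagrangian 2-form found by Lobb and Nijhoff for the lattice Gel'fand-Dikii hierarchy is closed on solutions, but its variational equations do not imply the lattice system. For every rank $N$ we give a 2-form, without auxiliary fields, whose multiform Euler-Lagrange equations are equivalent to the system. It is closed on solutions, and its exterior derivative has an explicit double zero. These results hold for an arbitrary dispersion polynomial and for matrix-valued fields. For $N\geq3$ the exponentiated Lagrangian defines unitary operators which obey an exact quantum closure relation.
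\end{abstract}

\section{Introduction}

A lattice equation is multidimensionally consistent \cite{NijWal,BobSur} if it can be imposed on all plaquettes of $\mathbb{Z}^d$ at once. The variational counterpart of this property is the notion of a Lagrangian multiform \cite{LN09}. Each oriented plaquette carries a function $\cL_{ij}=-\cL_{ji}$ of the fields at its vertices, and the action is required to be critical on every quad-surface. The basic quantity is the action of an elementary cube,
\begin{equation}\label{cube}
 \Gamma=\Dl_1\cL_{23}+\Dl_2\cL_{31}+\Dl_3\cL_{12},\qquad \Dl_i=T_i-1,
\end{equation}
where $1,2,3$ stand for any three directions and $T_i$ is the shift in direction $i$. The multiform Euler-Lagrange equations, or \emph{corner equations} \cite{BPS,LN18}, state that $\Gamma$ is stationary at each of the eight vertices. The \emph{closure relation} is $\Gamma=0$. Both hold on the solutions of a given system if $\Gamma$ has a \emph{double zero}, that is, if it vanishes to second order in the equations of the system \cite{SNC,NZ,RV2}. Whether the corner equations in turn imply the system is a separate question.

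The lattice Gel'fand-Dikii (GD) hierarchy \cite{NPCQ} has one member for each rank $N\geq2$, beginning with the lattice Korteweg-de Vries (KdV) and Boussinesq systems. It has an extension in which $z^N$ is replaced by a general dispersion polynomial \cite{Hie,ZZN}. Lobb and Nijhoff \cite{LN10} found a Lagrangian for each $N$ and proved closure. Nijhoff and Zhang \cite{NZ} established the double zero for the extended system with $N\leq3$. They noted that closure in higher rank should follow by combining the Lagrangians of \cite{LN10} linearly, and left the corner equations for general $N$ to future work.

None of these 2-forms has corner equations equivalent to the lattice system. For $N=2$ see \cite{BPS}, while for $N\geq3$ at least one of the fields does not occur in the Lagrangian at all. For the scalar equations of Adler, Bobenko and Suris \cite{ABS}, which include the case $N=2$, equivalence was obtained by Richardson and Vermeeren \cite{RV1} with a four-point `trident' Lagrangian. Their construction rests on three-leg forms, and it was remarked in \cite{NZ} that these may not be available in higher rank.

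In this paper we construct a trident Lagrangian for the whole hierarchy. We allow any dispersion polynomial and let the fields be $m\times m$ matrices. We prove that the corner equations are equivalent to the lattice GD system (Proposition 2). We then give an explicit double zero formula for all $N$, both for the new 2-form and for that of \cite{LN10} (Proposition 3). Finally, for $N\geq3$ we show that closure survives quantization exactly (Proposition 4). Surface independence of the propagator was proposed by King and Nijhoff \cite{KN}, who proved it for quadratic Lagrangians; for scalar nonlinear equations it is related to the star-triangle relation \cite{BKS}.

\section{The extended non-Abelian lattice Gel'fand-Dikii hierarchy}

Fix $N\geq2$, $m\geq1$, $d\geq3$ and a real monic polynomial $g(z)$ of degree $N$. Direction $i$ of $\mathbb{Z}^d$ carries real parameters $p_i$ and $\al_i$, with the $\al_i$ pairwise distinct. The customary choice is $\al_i=g(-p_i)$, but the propositions below do not need it. The fields $u$, $v^{(l)}$, $w^{(l)}$, $1\leq l\leq N-2$, are real $m\times m$ matrices, and we set $v^{(0)}=w^{(0)}=u$. We collect them in
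\begin{equation}
 V=1+\sum_{l=0}^{N-2}v^{(l)}z^{-l-1},\qquad W=1-\sum_{l=0}^{N-2}w^{(l)}z^{-l-1}.
\end{equation}
Subscripts on $u,v,w,V,W$ denote shifts, so that $V_{ij}=T_iT_jV$. On all other symbols they are labels. Rational functions of $z$ are expanded at $z=\infty$, and $[f]_k$ is the coefficient of $z^{-k}$ in $f$. We put
\begin{equation}
 \lm_i=z+p_i,\qquad \la f\ra=[gf]_1 .
\end{equation}
Thus $\la f\ra=0$ whenever $f=O(z^{-N-2})$. On each plaquette define
\begin{gather}
 A_{ij}=p_i-p_j+u_j-u_i,\qquad X_{ij}=\Bigl\la\frac{V_{ij}W}{\lm_i\lm_j}\Bigr\ra,\\
 E_{ij}=A_{ij}V_{ij}-\lm_iV_j+\lm_jV_i,\qquad F_{ij}=WA_{ij}-\lm_iW_i+\lm_jW_j .\label{EF}
\end{gather}
Both $E_{ij}$ and $F_{ij}$ are $O(z^{-1})$, and we write $E_{ij}^{(l)},F_{ij}^{(l)}$ for their coefficients of $z^{-l-1}$. The \emph{lattice GD system} is
\begin{subequations}\label{GD}
\begin{align}
 v_j^{(l+1)}-v_i^{(l+1)}&=A_{ij}v_{ij}^{(l)}-p_iv_j^{(l)}+p_jv_i^{(l)}, &&0\leq l\leq N-3,\\
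 w_j^{(l+1)}-w_i^{(l+1)}&=-w^{(l)}A_{ij}+p_iw_i^{(l)}-p_jw_j^{(l)}, &&0\leq l\leq N-3,\\
 A_{ij}X_{ij}&=\al_j-\al_i .
\end{align}
\end{subequations}
These equations say that $E_{ij}^{(l)}=0$, $F_{ij}^{(l)}=0$ and $Q_{ij}=0$ respectively, where
\begin{equation}
 Q_{ij}=X_{ij}+(\al_i-\al_j)A_{ij}^{-1}.
\end{equation}
For $m=1$, $g=z^N$ and $\al_i=(-p_i)^N$, this is the system of \cite{NPCQ} in the form used in \cite[Proposition 1]{LN10}. Noncommutative systems of Boussinesq and modified GD type have been studied in \cite{KRK,Dol}.

A second form of the system will be useful. Where $X_{ij}$ is invertible, let $B_{ij}=-(\al_i-\al_j)X_{ij}^{-1}$ and
\begin{equation}\label{calEF}
 \cE_{ij}=B_{ij}V_{ij}-\lm_iV_j+\lm_jV_i,\qquad \cF_{ij}=WB_{ij}-\lm_iW_i+\lm_jW_j .
\end{equation}
Both expressions equal $B_{ij}-A_{ij}+O(z^{-1})$. Hence \eqref{GD} holds if and only if $X_{ij}$ is invertible and
\begin{equation}\label{GD2}
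 \cE_{ij}=O(z^{1-N}),\qquad \cF_{ij}=O(z^{1-N}).
\end{equation}

The polynomial $g$ and the $p_i$ can be removed by a change of variables, cf.\ \cite{HZ} for a transformation of this kind with $N=3$. First translate $z$ so that $g$ has no term in $z^{N-1}$. Then replace
\[
 V\mapsto\rho^{-1}V,\qquad W\mapsto z^{-N}g\,\rho\,W,\qquad \rho=\prod_i(1+p_i/z)^{n_i},
\]
discarding terms $O(z^{-N})$ at each step. Both $v^{(0)}$ and $w^{(0)}$ become $u-\sum_in_ip_i$. Computed from the new fields with $g=z^N$ and $p_i=0$, the matrices $A_{ij}$ and $X_{ij}$ are the same as before. In the second step $E_{ij}$ and $F_{ij}$ are multiplied, modulo $O(z^{1-N})$, by scalar series $1+O(z^{-1})$. So \eqref{GD} is mapped to the system with $g=z^N$, $p_i=0$ and the same $\al_i$, which we call the \emph{normal form}.

We now check that the matrix system is consistent. A lattice path is \emph{monotone} if all its steps are in positive coordinate directions.

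\medskip\noindent
\textbf{Proposition 1:} \emph{Generic values of the fields on a monotone path extend uniquely to a solution of \eqref{GD} on the box spanned by its endpoints.}

\medskip
\textit{Proof:} We use the normal form. Let the path be $n^0,\dots,n^M$, and attach to its $s$-th edge $V^s=V(n^s)$ and $W^s=W(n^{s-1})$. If edges $s,s+1$ have directions $i,j$, interchanging these directions flips the path across a plaquette. By \eqref{GD2}, the system on that plaquette says that the data change by the map
\begin{equation}\label{flip}
 \Phi_s(a):\quad V^s\mapsto V^s+z^{-1}BV^{s+1},\qquad W^{s+1}\mapsto W^{s+1}-z^{-1}W^sB \pmod{z^{-N}},
\end{equation}
where
\[
 a=\al_i-\al_j,\qquad B=-a(X^s)^{-1},\qquad X^s=[V^{s+1}W^s]_{N-1}.
\]
This map changes only the fields at the $s$-th vertex, where it adds $B$ to both $v^{(0)}$ and $w^{(0)}$. Clearly $\Phi_s(0)=1=\Phi_s(a)\Phi_s(-a)$, and $\Phi_s$ commutes with $\Phi_t$ for $|s-t|\geq2$. We claim that
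\begin{equation}\label{braid}
 \Phi_s(b)\,\Phi_{s+1}(a+b)\,\Phi_s(a)=\Phi_{s+1}(a)\,\Phi_s(a+b)\,\Phi_{s+1}(b).
\end{equation}

Take $s=1$, and put $X=X^1$, $Y=X^2$, $Z=[V^3W^1]_{N-2}$. The map $\Phi_1(a)$ fixes $X,Z$ and adds $aZ$ to $YX$. The map $\Phi_2(b)$ fixes $Y,Z$ and adds $-bZ$ to $YX$. With $P_+=YX+aZ$ and $P_-=YX-bZ$, the successive values of $B$ on the left and on the right of \eqref{braid} are therefore
\begin{align*}
 B_1&=-aX^{-1}, & B_2&=-(a+b)XP_+^{-1}, & B_3&=-bP_-^{-1}P_+X^{-1},\\
 C_1&=-bY^{-1}, & C_2&=-(a+b)P_-^{-1}Y, & C_3&=-aY^{-1}P_-P_+^{-1}.
\end{align*}
Each flip multiplies the column $(V^1,V^2,V^3)^T$ on the left by an elementary block unitriangular matrix, and the row $(W^1,W^2,W^3)$ on the right by its inverse. The two products of three such matrices agree if
\[
 B_1+B_3=C_2,\qquad B_2=C_1+C_3,\qquad B_3B_2=C_2C_1 .
\]
The first two identities follow from $bP_++aP_-=(a+b)YX$, and in the third both sides equal $b(a+b)P_-^{-1}$. This proves \eqref{braid}.

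The flips thus define a birational action of the symmetric group $S_M$ on pairs consisting of a word of directions and a set of data. The stabilizer of a sorted word is generated by adjacent transpositions of equal letters, and these act as $\Phi_s(0)=1$. By conjugation, the stabilizer of any word acts trivially on its data. So every monotone path between the endpoints receives well-defined data. Two paths with the same $s$-th vertex are related by flips $\Phi_t$ with $t\neq s$, and hence carry the same fields at that vertex. Since every plaquette of the box is crossed by some flip, the result follows. $\blacksquare$

\section{Lagrangian for the lattice GD hierarchy}

We return to general $g$ and $p_i$. On fields with all $X_{ij}$ invertible, define
\begin{equation}\label{L}
 \cL_{ij}=\tr(K_i-K_j)-(\al_i-\al_j)\ln|\det X_{ij}|,\qquad K_i=\Bigl\la\frac{V_iW}{\lm_i}\Bigr\ra .
\end{equation}
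Our main result is that this 2-form encodes exactly the lattice GD system.

\medskip\noindent
\textbf{Proposition 2:} \emph{For fields on $\mathbb{Z}^d$ with all $X_{ij}$ invertible, the following are equivalent.}
\begin{enumerate}
\item[(a)] \emph{The system \eqref{GD} holds on every plaquette.}
\item[(b)] \emph{On every finite oriented quad-surface, the action of \eqref{L} is critical under variations of $u,v^{(l)},w^{(l)}$ at the interior vertices.}
\item[(c)] \emph{The corner equations of \eqref{L} hold on every elementary cube.}
\end{enumerate}

\textit{Proof:} The variation of the logarithmic term is $\tr(B_{ij}\,\dl X_{ij})$. With $\theta_i=\tr\la\dl V_i\,W/\lm_i\ra$ we therefore have
\[
 \dl\cL_{ij}=\theta_i-\theta_j+\tr\Bigl\la\frac{\cE_{ij}\,\dl W+\dl V_{ij}\,WB_{ij}}{\lm_i\lm_j}\Bigr\ra .
\]
Substituting $WB_{ij}=\cF_{ij}+\lm_iW_i-\lm_jW_j$ gives
\begin{equation}\label{var}
 \dl\cL_{ij}=\tr\Bigl\la\frac{\cE_{ij}\,\dl W+\dl V_{ij}\,\cF_{ij}}{\lm_i\lm_j}\Bigr\ra+\Dl_i\theta_j-\Dl_j\theta_i .
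\end{equation}

Assume (a). Since $\dl V$ and $\dl W$ are $O(z^{-1})$, the expression inside the bracket is $O(z^{-N-2})$ by \eqref{GD2}, so the first term of \eqref{var} vanishes. The $\theta$ terms cancel on the interior edges of a surface and vanish on its boundary edges. This gives (b). Applying (b) to the three faces of a cube which meet at a vertex gives (c).

Assume (c), and consider a cube at $n$ with directions $i,j,k$. The $\theta$ terms cancel in $\dl\Gamma$. By \eqref{var}, the variations at the vertices $n+\mathbf{e}_k$ and $n+\mathbf{e}_i+\mathbf{e}_j$ then each occur in just one term, namely
\begin{equation}\label{twoterms}
 \tr\Bigl\la\frac{(T_k\cE_{ij})\,\dl W_k}{\lm_i\lm_j}\Bigr\ra
 \qquad\text{and}\qquad
 -\tr\Bigl\la\frac{\dl V_{ij}\,\cF_{ij}}{\lm_i\lm_j}\Bigr\ra
\end{equation}
respectively. Here $\dl W_k$ is an arbitrary combination of $z^{-1},\dots,z^{1-N}$ with matrix coefficients. The first term therefore vanishes for all variations exactly when $g\,T_k\cE_{ij}/(\lm_i\lm_j)$ has no terms in $z^0,\dots,z^{N-2}$. This series is $O(z^{N-2})$, so it must be $O(z^{-1})$, which means $T_k\cE_{ij}=O(z^{1-N})$. In the same way the second term gives $\cF_{ij}=O(z^{1-N})$. As $d\geq3$, each plaquette is the top face of one cube and the bottom face of another. Hence \eqref{GD2} holds everywhere. $\blacksquare$

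\medskip
Before turning to closure, we compare \eqref{L} with the known Lagrangian.
\begin{enumerate}
\item[(i)] Where $A_{ij}$ is invertible, define a second 2-form by
\begin{equation}\label{L0}
\begin{split}
 \cL^0_{ij}&=\tr(K_i-K_j+A_{ij}X_{ij})+(\al_i-\al_j)\ln|\det A_{ij}|\\
 &=\tr\Bigl\la\frac{E_{ij}W}{\lm_i\lm_j}\Bigr\ra+(\al_i-\al_j)\ln|\det A_{ij}| .
\end{split}
\end{equation}
Let
\[
 \ell(H)=\ln|\det(1+H)|-\tr H=-\tfrac12\tr H^2+O(H^3).
\]
With $\beta=\al_i-\al_j$ we have $1-A_{ij}Q_{ij}/\beta=-A_{ij}X_{ij}/\beta$, and so
\begin{equation}\label{LL0}
 \cL_{ij}=\cL^0_{ij}-\beta\,\ell(-A_{ij}Q_{ij}/\beta)+m\beta(1-\ln|\beta|).
\end{equation}

\item[(ii)] Take $m=1$, $g=z^N$, $\al_i=(-p_i)^N$, and let $\gm_k=[z^{k+1}/(\lm_i\lm_j)]_1$. In our notation the Lagrangian of \cite{LN10} is
\begin{align*}
 \cL^{\rm LN}_{ij}={}&-(\al_i-\al_j)\ln|A_{ij}|-(u_j-u_i)\Bigl(\gm_{N-1}+\sum_{l=0}^{N-2}\gm_{N-2-l}\,v^{(l)}_{ij}\Bigr)\\
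 &+\sum_{l+l'\leq N-3}\gm_{N-3-l-l'}\,E^{(l)}_{ij}w^{(l')} .
\end{align*}
Using $\gm_k+p_i\gm_{k-1}=(-p_j)^k$ and $\gm_k+p_j\gm_{k-1}=(-p_i)^k$, we find
\[
 \cL^0_{ij}+\cL^{\rm LN}_{ij}=\Dl_i\eta_j-\Dl_j\eta_i,\qquad \eta_i=\sum_{l=0}^{N-2}(-p_i)^{N-1-l}v_i^{(l)} .
\]
Thus $\cL^0$ and $-\cL^{\rm LN}$ have the same cube action.

\item[(iii)] For $N\geq3$ the field $w^{(N-2)}$ is absent from $\cL^0$, because $E_{ij}=O(z^{-1})$. Proposition 2 is therefore false for $\cL^0$. The term involving $\ell$ in \eqref{LL0} supplies the missing equations.
\end{enumerate}

To state the closure property, consider a cube with directions $1,2,3$, and label each face by the direction transverse to it. For $(i,j,k)$ a cyclic permutation of $(1,2,3)$ we write
\[
 \beta_k=\al_i-\al_j,\qquad A_k=A_{ij},\qquad A'_k=T_kA_{ij},
\]
and likewise for $X,E,F,Q$. We also put $\Lm=\lm_1\lm_2\lm_3$ and
\[
 \Omega=A_1A_2'-A_2A_1',\qquad H_1=(A_1A_3')^{-1}\Omega,\qquad H_2=-(A_2A_3')^{-1}\Omega .
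\]
The equation $\Omega=0$ is the matrix lattice Kadomtsev-Petviashvili equation. Expanding the logarithms in $\Omega$ is the device used in \cite{NZ} for scalar fields and $N\leq3$.

\medskip\noindent
\textbf{Proposition 3:} \emph{Let $\Gamma$ and $\Gamma^0$ be the cube actions \eqref{cube} of $\cL$ and $\cL^0$. For arbitrary fields with $A$ and $X$ invertible on each face,}
\begin{align}
 \Gamma^0={}&\tr\Bigl\la\frac{E_1'F_2-E_2'F_1}{\Lm}\Bigr\ra
 +\tr\Bigl[\Omega\,(A_3')^{-1}\Bigl(\Bigl\la\frac{E_3'W}{\Lm}\Bigr\ra+Q_1-Q_2\Bigr)\Bigr]\nonumber\\
 &+\beta_1\ell(H_1)+\beta_2\ell(H_2),\label{dz0}\\
 \Gamma={}&\Gamma^0-\sum_{k=1}^3\beta_k\bigl[\ell(-A_k'Q_k'/\beta_k)-\ell(-A_kQ_k/\beta_k)\bigr].\label{dz}
\end{align}
\emph{Every term vanishes to second order in the equations \eqref{GD}. In particular $\Gamma=\Gamma^0=0$ on solutions of the lattice GD system.}

\medskip
\textit{Proof:} Equation \eqref{dz} follows from \eqref{LL0}. For \eqref{dz0}, introduce
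\[
 \chi=\frac{V_{123}}{\Lm},\qquad \chi_k=\frac{V_{ij}}{\lm_i\lm_j},\qquad \phi_k=\lm_kW_k,\qquad \ep_k=\frac{E_k'}{\Lm},\qquad Z=\la\chi W\ra .
\]
The definitions \eqref{EF} give
\begin{equation}\label{rel}
\begin{gathered}
 \ep_k=A_k'\chi-\chi_i+\chi_j,\qquad F_k=WA_k-\phi_i+\phi_j,\\
 \la\ep_kW\ra=A_k'Z-X_i+X_j .
\end{gathered}
\end{equation}
Each of $\beta_k$, $A_k$, $A_k'$ and $\ep_k$ sums to zero over $k$. We use the second line of \eqref{L0} on the top faces. On the bottom faces we use the first line, in which the $K$ terms cancel cyclically. Then
\begin{equation}\label{G1}
 \Gamma^0=\sum_k\Bigl(\tr\la\ep_k\phi_k\ra-\tr(A_kX_k)+\beta_k\ln\Bigl|\frac{\det A_k'}{\det A_k}\Bigr|\Bigr).
\end{equation}

Eliminating $\ep_3$ and using the formula for $F_k$ in \eqref{rel},
\begin{align*}
 \sum_k\ep_k\phi_k&=\ep_1(\phi_1-\phi_3)+\ep_2(\phi_2-\phi_3)\\
 &=\ep_1F_2-\ep_2F_1-\ep_1WA_2+\ep_2WA_1 .
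\end{align*}
By the last relation in \eqref{rel} and $A_1+A_2=-A_3$,
\[
 \tr\bigl(-\la\ep_1W\ra A_2+\la\ep_2W\ra A_1\bigr)=\tr(\Omega Z)+\sum_k\tr(A_kX_k).
\]
So the part of \eqref{G1} without logarithms is $\tr\la\ep_1F_2-\ep_2F_1\ra+\tr(\Omega Z)$.

Next, $A_3A_1'=A_1A_3'+\Omega$ and $A_3A_2'=A_2A_3'-\Omega$. On eliminating $\beta_3$, the logarithms in \eqref{G1} become
\begin{align*}
 \sum_{k=1}^2\beta_k\ln|\det(1+H_k)|={}&\beta_1\ell(H_1)+\beta_2\ell(H_2)\\
 &+\tr\bigl[\Omega(A_3')^{-1}(\beta_1A_1^{-1}-\beta_2A_2^{-1})\bigr].
\end{align*}
Adding the two parts and inserting $Z=(A_3')^{-1}(\la\ep_3W\ra+X_1-X_2)$ gives \eqref{dz0}.

It remains to check the order of vanishing. The first bracket in \eqref{dz0} contains only products $E'^{(l)}F^{(l')}$ with $l+l'\leq N-4$. The bracket $\la E_3'W/\Lm\ra$ is linear in the $E_3'^{(l)}$ with $l\leq N-3$. All of these coefficients are among the equations \eqref{GD}. Since $\ell$ vanishes to second order, we need only show that $\Omega$ is a linear combination of those equations too. From \eqref{EF} and \eqref{rel},
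\begin{equation}\label{Om}
\begin{split}
 \sum_k\frac{E_k}{\lm_i\lm_j}=\sum_kA_k\chi_k&=A_1(\chi_1-\chi_3)+A_2(\chi_2-\chi_3)\\
 &=A_1\ep_2-A_2\ep_1-\Omega\chi .
\end{split}
\end{equation}
As $\ep_k=O(z^{-4})$, the coefficient of $z^{-3}$ gives $\Omega=-\sum_kE_k^{(0)}$, which settles the case $N\geq3$. For $N=2$ we have $\la\ep_kW\ra=0$ and $Z=1$. Multiplying \eqref{Om} on the right by $W$ and taking the bracket then gives $\Omega=-\sum_kA_kX_k=-\sum_kA_kQ_k$. $\blacksquare$

\medskip
By remark (ii), Proposition 3 contains the closure relation of \cite{LN10}, and it extends the double zero property of \cite{NZ} to every rank. Propositions 1 and 2 also hold for complex fields, with $\ln\det$ in place of $\ln|\det|$, since only the differential of the logarithm is used. We have kept the fields real so that closure involves no choice of branch, a point discussed in \cite{RV1}.

\section{Lattice Boussinesq and KdV equations}

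For $N=3$ write $v=v^{(1)}$, $w=w^{(1)}$ and $g=z^3+g_2z^2+g_1z$. Then
\begin{align*}
 X_{ij}={}&v_{ij}-w+(p_i+p_j-u_{ij})(p_i+p_j+u)-p_ip_j\\
 &-g_2(p_i+p_j+u-u_{ij})+g_1 .
\end{align*}
For $m=1$ and $\al_i=g(-p_i)$, the system \eqref{GD} is thus the extended lattice Boussinesq system \cite[eq.~(1.1)]{NZ} with leading coefficient one. In normal form the equations read
\begin{equation}\label{BSQ}
\begin{gathered}
 v_j-v_i=(u_j-u_i)u_{ij},\qquad w_j-w_i=-u(u_j-u_i),\\
 (u_j-u_i)(v_{ij}-w-u_{ij}u)=\al_j-\al_i,
\end{gathered}
\end{equation}
and the Lagrangian is
\begin{equation}
 \cL_{ij}=\tr\bigl[(u_j-u_i)w+(v_j-v_i)u\bigr]-(\al_i-\al_j)\ln|\det(v_{ij}-w-u_{ij}u)| .
\end{equation}
Here Proposition 2 can be seen directly. Varying $w_k$ in the cube action gives the third equation of \eqref{BSQ} on the top face, and varying $u_k$ then gives the first. Varying $v_{ij}$ gives the third equation on the bottom face, and varying $u_{ij}$ then gives the second. No integration is needed. By contrast, the Lagrangian of \cite{NZ} depends on $u$ alone, and $v,w$ have to be introduced afterwards as potentials.

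For $N=2$ the normal form is the matrix lattice potential KdV equation $(u_j-u_i)(u_{ij}-u)=\al_j-\al_i$, with
\begin{equation}
 \cL_{ij}=\tr\bigl[(u_j-u_i)u\bigr]-(\al_i-\al_j)\ln|\det(u_{ij}-u)| .
\end{equation}
For $m=1$ this is the trident Lagrangian of the equation H1 \cite{ABS,RV1}, up to the signs of $\cL$ and of the $\al_i$. That case of Proposition 2 is due to Richardson and Vermeeren.

\section{Classical and quantum Lagrangian multiform structure}

For a quad-surface $\sigma$, let $S[\sigma]$ be the sum of \eqref{L} over its oriented plaquettes. By Proposition 2, the fields for which every $S[\sigma]$ is critical are precisely the solutions of the lattice GD system. By Proposition 3, the critical value depends only on the boundary of $\sigma$. The variational principle of \cite{LN09} therefore determines the system completely. We now prove the quantum analogue of surface independence, using the normal form and taking $N\geq3$.

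Consider a monotone path with $M$ edges, and write $v^{s,l},w^{s,l}$ for the fields in $V^s,W^s$. At first we treat $v^{(0)}$ and $w^{(0)}$ as independent; their identification is imposed below. Let $\cH$ be the $L^2$ space of complex functions of the entries of all the $v^{s,l}$. To a flip of edges $s,s+1$, with $a=\al_i-\al_j$, we associate the operator
\begin{equation}\label{R}
 \bigl(R_s(a)\Psi\bigr)(\dots,V_j,V_{ij},\dots)=\int\frac{dW\,dV_i}{(2\pi\hbar)^{(N-1)m^2}}\;e^{\ri\cL_{ij}/\hbar}\,\Psi(\dots,V_i,V_{ij},\dots),
\end{equation}
with Lebesgue measure on the entries of the fields. In normal form
\[
 K_i=-\sum_{l=0}^{N-2}v_i^{(l)}w^{(N-2-l)} .
\]
So \eqref{R} consists of a Fourier transform, multiplication by a function of modulus one, and the inverse Fourier transform. This defines it as a unitary operator:
\begin{equation}
 R_s(a)=|\det X^s|^{-\ri a/\hbar},\qquad (w^{s,N-2-l})_{\mu\nu}=-\ri\hbar\frac{\partial}{\partial(v^{s,l})_{\nu\mu}} .
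\end{equation}
There is no ordering ambiguity, because all the operators occurring in
\begin{equation}\label{Xs}
 X^s=v^{s+1,N-2}-w^{s,N-2}-\sum_{l=0}^{N-3}v^{s+1,N-3-l}\,w^{s,l}
\end{equation}
have mutually commuting entries.

The identification $v^{(0)}=w^{(0)}$ is the constraint $c^s=0$, where $c^s=v^{s,0}-w^{s+1,0}$ for $1\leq s<M$. To impose it, Fourier transform from $v^{s,N-2}$ to $w^{s,0}$ for all $s$, and use $c^s$ as a coordinate in place of $w^{s+1,0}$. Then $\cH$ becomes the space of square integrable functions of $c=(c^s)$ with values in $\cH_0$. Here $\cH_0$ is the $L^2$ space in the variables $w^{1,0}$ and $v^{s,l}$ with $l\leq N-3$.

In these coordinates $v^{s+1,N-2}-w^{s,N-2}$ is minus the momentum conjugate to $v^{s,0}$ at fixed $c$. The variable $c$ enters \eqref{Xs} only through $w^{s,0}=v^{s-1,0}-c^{s-1}$, for $s\geq2$. Hence $R_s(a)$ acts for each $c$ by a unitary operator $R_s^c(a)$ on $\cH_0$. After a Fourier transform in $v^{s,0},\dots,v^{s,N-3}$, this operator is multiplication by $|\det X^s|^{-\ri a/\hbar}$. For each fixed $c$ the polynomial $\det X^s$ is not identically zero, so by dominated convergence $R_s^c(a)$ is strongly continuous in $c$.

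The operators $R^0_s(a)$, at $c=0$, quantize the lattice GD system. If a surface $\sigma$ is swept out by a sequence of flips of a monotone path, we define its \emph{propagator} as the ordered product of the corresponding operators $R_s^0$.

\medskip\noindent
\textbf{Proposition 4:} \emph{For all $N\geq3$, $m\geq1$, $\hbar>0$ and real $a,b$, the quantum closure relation}
\begin{equation}\label{qclos}
 R^0_s(b)\,R^0_{s+1}(a+b)\,R^0_s(a)=R^0_{s+1}(a)\,R^0_s(a+b)\,R^0_{s+1}(b)
\end{equation}
\emph{holds. The propagator of a surface swept out by flips is unitary and depends only on the initial and final paths.}

\medskip
\textit{Proof:} We have $R_s^0(0)=1=R^0_s(a)R^0_s(-a)$. Operators with $|s-t|\geq2$ act on different edges, so they commute on $\cH$. Any identity between products of the $R_s$ on $\cH$ holds on $\cH_0$ for almost every $c$, and hence for $c=0$ by strong continuity. The second assertion therefore follows from \eqref{qclos} by the symmetric group argument of Proposition 1. It also suffices to prove \eqref{qclos} on $\cH$, and we may take $s=1$.

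After a Fourier transform from $V^1$ to $W^1$, both $R_1$ and $R_2$ act only on the variables of the second edge, with $W^1$ and $V^3$ as parameters. Let $\mathbf{v}$ be the block row $(v^{2,0},\dots,v^{2,N-2})$, and let $\mathbf{w}$ be the block column of conjugate momenta $w^{2,N-2},\dots,w^{2,0}$. Then
\[
 X^1=[W^1]_{N-1}+\mathbf{v}\mathbf{a},\qquad X^2=[V^3]_{N-1}-\mathbf{b}\mathbf{w},
\]
where the column $\mathbf{a}$ has blocks $[W^1]_{N-2-l}$ and the row $\mathbf{b}$ has blocks $[V^3]_l$, for $0\leq l\leq N-2$. The matrix $Z=\mathbf{b}\mathbf{a}=[V^3W^1]_{N-2}$ equals $v^{3,N-3}$ plus terms independent of it. So $Z$ is invertible for almost all values of the parameters, and we fix such values.

Let $G=(\mathbf{a}\;\;\mathbf{a}')$, where the columns of $\mathbf{a}'$ form a basis of $\ker\mathbf{b}$. Then $G$ is invertible and $\mathbf{b}G=(Z\;\;0)$. Take $\mathbf{v}G=(q\;\;q')$ as new coordinates. The momentum $\xi$ conjugate to the $m\times m$ matrix $q$ is the top block of $G^{-1}\mathbf{w}$, so $\mathbf{v}\mathbf{a}=q$ and $\mathbf{b}\mathbf{w}=Z\xi$. After unitary translations of $q$ and $\xi$ we have $X^1=q$ and $X^2=-Z\xi$. The factor $|\det Z|^{-\ri(a+b)/\hbar}$ is common to both sides of \eqref{qclos}. What remains is the identity
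\begin{equation}\label{ST}
 \mathsf{Q}^{t'}\mathsf{P}^{t+t'}\mathsf{Q}^{t}=\mathsf{P}^{t}\mathsf{Q}^{t+t'}\mathsf{P}^{t'},\qquad
 \mathsf{Q}^t=|\det q|^{\ri t},\quad \mathsf{P}^t=|\det\xi|^{\ri t},
\end{equation}
on $L^2(\mathbb{R}^{m\times m})$, with $t=-a/\hbar$ and $t'=-b/\hbar$.

For $m=1$ this is Isaev's operator form of the star-triangle relation \cite{Isa}; see \cite{DM,CDI} for related identities and their use in constructing $R$-operators. We include a proof for all $m$. Equation \eqref{ST} says that $\mathsf{Q}^{t'}\mathsf{P}^{t'}$ commutes with $\mathsf{P}^t\mathsf{Q}^t$. For $h_1,h_2\in GL_m(\mathbb{R})$ consider the unitary operator
\[
 (Uf)(q)=\kappa^{m/2}f(h_1^{-1}qh_2),\qquad \kappa=|\det(h_1^{-1}h_2)| .
\]
It satisfies $U\mathsf{Q}^tU^{-1}=\kappa^{\ri t}\mathsf{Q}^t$ and, by Fourier transformation, $U\mathsf{P}^tU^{-1}=\kappa^{-\ri t}\mathsf{P}^t$. Thus both products commute with every such $U$. The map $f\mapsto|\det q|^{m/2}f$ identifies $L^2(\mathbb{R}^{m\times m})$ with $L^2(GL_m(\mathbb{R}))$ for Haar measure, and turns the operators $U$ into two-sided translations.

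The commutation theorem \cite{Seg} states that, on $L^2$ of a unimodular locally compact group, a bounded operator commuting with all left translations lies in the von Neumann algebra generated by the right translations. Hence $\mathsf{Q}^{t'}\mathsf{P}^{t'}$ lies in that algebra. Since $\mathsf{P}^t\mathsf{Q}^t$ commutes with all right translations, it commutes with $\mathsf{Q}^{t'}\mathsf{P}^{t'}$. This proves \eqref{ST}. $\blacksquare$

\medskip
With $a=\al_1-\al_2$ and $b=\al_2-\al_3$, the two sides of \eqref{qclos} are the propagators of the two halves of a cube. The closure relation thus holds exactly in $\hbar$, with the classical Lagrangian \eqref{L} and the flat measure in \eqref{R}.

Proposition 4 concerns surfaces swept out by monotone paths, and we make no claim about path integrals over more general surfaces. Another question which we have not addressed is the continuum limit of \eqref{L}, which could be studied by the method of \cite{Ver}.

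\end{document}
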